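\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Zb}{\breve{\mathbf{Z}}_p}
\newcommand{\Qb}{\breve{\mathbf{Q}}_p}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{$p$-adic Hahn series with unique sums of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J61, 11J81, 11D88}

\begin{document}

\begin{abstract}
Fix a prime $p$. We give a short proof of the theorem of Wang and Yuan that a $p$-adic Hahn series with sparse support is transcendental over $\Qb$. A padding argument in the torsion group $\bfQ/\bfZ$ replaces the combinatorics of base-$p$ digits, and shows that the bound on digit sums can be dropped from the hypothesis. As an application, we recover their finiteness theorem for bounded supports with finitely many accumulation points, without using Kedlaya's algebraicity criteria.
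\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is a fixed prime. We write $\Zb=W(\overline{\bfF}_p)$ for the ring of Witt vectors of an algebraic closure of $\bfF_p$, and $[\cdot]\colon\overline{\bfF}_p\to\Zb$ for the Teichm\"uller lift. The fraction field $\Qb$ of $\Zb$ is the completion of the maximal unramified extension of $\bfQ_p$. In a sum of elements of a set, repeated summands are always allowed, and the empty sum is $0$.

\subsection{Transcendence of $p$-adic Hahn series}

The series $f=\sum_{q\in\bfQ}[f(q)]p^q$ whose support $\Supp(f)=\{q\mid f(q)\neq0\}$ is well-ordered form an algebraically closed field $\bfL_p$ containing $\Qb$ (cf.\ \cite{Lam,Poo}). Every $p$-adic algebraic number therefore has such an expansion, and one would like to recognize these expansions. Lampert \cite{Lam} and Poonen \cite{Poo} found restrictions on their exponents and coefficients. Kedlaya \cite{Ked01,Ked17} described the completion of the algebraic closure of $\bfQ_p$ inside $\bfL_p$. Wang and Yuan \cite{WY1} showed that $\sum_{k\geq1}p^{-1/p^k}$ belongs to this completion but is transcendental over $\bfQ_p$.

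\subsection{Unique sums and main theorem}

In \cite{WY2}, Wang and Yuan extended their argument by means of the following notion. The digits of a number in $[0,1)$ are those of its base-$p$ expansion, chosen so that it does not end in an infinite string of digits $p-1$.

\begin{definition}[{\cite[Definition 1.4]{WY2}}]\label{def:sparse}
A set $W\subset[0,1)\cap\bfQ$ is called \textbf{sparse} when the following hold:
\begin{enumerate}
\item the digit sums of the elements of $W$ have a finite maximum $c$;
\item for infinitely many $n\geq1$, one can find $d_1,\dots,d_n\in W$, each of digit sum $c$, such that
\begin{enumerate}
\item the addition $d_1+\dots+d_n$ produces no carry in base $p$;
\item every $(e_1,\dots,e_n)\in W^n$ with $\sum_i e_i\equiv\sum_i d_i\pmod{\bfZ}$ is a rearrangement of $(d_1,\dots,d_n)$.
\end{enumerate}
\end{enumerate}
\end{definition}

Our purpose is to give a simpler proof of their main theorem.

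\begin{theorem}[{\cite[Theorem 1.7]{WY2}}]\label{thm:WY}
Let $f\in\bfL_p$ and let $T\geq1$ be an integer. If a sparse set $W\neq\{0\}$ is a set of representatives of $-T\cdot\Supp(f)$ modulo $\bfZ$, then $f$ is transcendental over $\Qb$, and in particular over $\bfQ_p$.
\end{theorem}

The proof rests on condition (2b), to which we give a name.

\begin{definition}\label{def:unique}
Let $A$ be a subset of an abelian group and let $n\geq1$. A \textbf{unique $n$-sum} of $A$ is an element of the group that can be written as a sum of $n$ elements of $A$ in exactly one way, up to the order of the summands. Nothing is assumed about sums of other lengths.
\end{definition}

Theorem \ref{thm:WY} is a special case of the next statement, in which digits do not appear.

\begin{theorem}[cf.\ Section \ref{sec:main}]\label{thm:main}
Let $f\in\bfL_p$, let $T\geq1$ be an integer, and let $A$ be the image of $-T\cdot\Supp(f)$ in $\bfQ/\bfZ$. Suppose that $A$ has at least two elements, and has a unique $n$-sum for infinitely many $n$. Then $f$ is transcendental over $\Qb$.
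\end{theorem}

The general strategy is that of \cite{WY1,WY2}: given a polynomial $P$ of degree $n$, find a class of exponents to which only one product in the expansion of $P(f)$ contributes. This strategy is also familiar from real gap series (cf.\ \cite{Kni}). A unique $n$-sum takes care of $f^n$, but the lower powers of $f$ must be kept out of the same class. In \cite[Section 3]{WY2}, this is done by following digit sums through carries.

The new point here is to choose the polynomial instead. Take distinct $u,v\in A$ and an integer $M\geq1$ with $Mu=Mv=0$. If $f$ is algebraic, then so is $f^M$, and so $f$ satisfies an equation involving only $f^n,f^{n-M},f^{n-2M},\dots$. A sum of length $n-jM$, with $j\geq1$, can be padded to length $n$ with copies of $u$ or with copies of $v$. Its value is therefore never a unique $n$-sum, and all the lower powers drop out.

We also do without the $T$-scaled realization of \cite[Section 4]{WY2}, which constructs $\bfL_p$ a second time over $\Zb[p^{1/T}]$. The closest earlier work on this point is \cite[Section 3.1]{WY3}. There Wang and Yuan treat series of bounded support using only the ordinary null series, and sum each class of terms in $\Qb(p^{1/T})$. The absence of shorter sums is part of their hypothesis, a rigidity condition on digit vectors. We leave each class of terms as a formal series, so that no extension of scalars is needed.

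\subsection{Application: supports with finitely many accumulation points}

A compactness argument is enough to produce unique sums, and gives the following result.

\begin{theorem}[cf.\ Section \ref{sec:app}]\label{thm:app}
Let $f\in\bfL_p$ be algebraic over $\Qb$.
\begin{enumerate}
\item If the image of $\Supp(f)$ in $\bfR/\bfZ$ has finitely many accumulation points, then this image is finite.
\item If $\Supp(f)$ is bounded and has finitely many accumulation points in $\bfR$, then $\Supp(f)$ is finite.
\end{enumerate}
\end{theorem}

Assertion (2) is due to Wang and Yuan \cite[Section 6]{WY2}, who derive it from Theorem \ref{thm:WY}, two theorems of Kedlaya, and a decomposition of the support into rays. For $f$ algebraic over $\bfQ_p$, they have since removed the assumption on accumulation points from (2), again using Kedlaya's theorems (cf.\ \cite{WY3}). The proof of Theorem \ref{thm:WY} is contained in Sections \ref{sec:prelim}--\ref{sec:main} and does not depend on this application.

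\section{Preliminaries on Hahn series}\label{sec:prelim}

Let $\calR=\Zb((t^{\bfQ}))$ be the commutative ring of formal series $x=\sum_{q\in\bfQ}x(q)t^q$ with coefficients in $\Zb$ and well-ordered support. Products are given by convolution, and each coefficient of a product is a finite sum (cf.\ \cite[Section 3]{Poo}). The set of \textbf{null series} is
\[
\calN=\Bigl\{x\in\calR\Bigm|\sum_{i\in\bfZ}x(q+i)p^i=0\text{ in }\Qb\text{ for all }q\in\bfQ\Bigr\}.
\]
The only result that we quote is the construction of $\bfL_p$.

\begin{proposition}[{\cite[Propositions 3 and 4, Corollary 3]{Poo}}]\label{prop:poonen}
The set $\calN$ is a maximal ideal of $\calR$. Every element $f$ of the field $\bfL_p:=\calR/\calN$ has exactly one lift to $\calR$ of the form $\sum_q[f(q)]t^q$ with $f(q)\in\overline{\bfF}_p$.
\end{proposition}

We call this lift the \textbf{standard lift} of $f$. By definition, $\Supp(f)$ is its support. A nonzero constant is visibly not a null series, so the constants embed $\Zb$, and hence $\Qb$, in $\bfL_p$.

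Fix an integer $T\geq1$, and consider the homomorphism
\[
\rho\colon\bfQ\longrightarrow\bfQ/\bfZ,\qquad q\longmapsto-Tq+\bfZ.
\]
For $x\in\calR$ and $s\in\bfQ/\bfZ$, the \textbf{$s$-part} of $x$ is the subseries $x_s=\sum_{\rho(q)=s}x(q)t^q\in\calR$. The map $x\mapsto x_s$ is $\Zb$-linear.

\begin{lemma}\label{lem:parts}
Let $x\in\calR$, $s\in\bfQ/\bfZ$ and $A=\rho(\Supp(x))$.
\begin{enumerate}
\item If $x\in\calN$, then $x_s\in\calN$.
\item For every integer $k\geq0$, one has, coefficient by coefficient,
\[
(x^k)_s=\sum_{\substack{(e_1,\dots,e_k)\in A^k\\ e_1+\dots+e_k=s}}x_{e_1}\cdots x_{e_k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\rho$ is constant on each coset $q+\bfZ$. On such a coset, the coefficients of $x_s$ therefore either all agree with those of $x$ or all vanish.

(2) The left side is the sum of the terms $x(q_1)\cdots x(q_k)t^{q_1+\dots+q_k}$ with $q_i\in\Supp(x)$ and $\rho(q_1)+\dots+\rho(q_k)=s$, and each exponent occurs in only finitely many of them. Sorting these terms by $e_i=\rho(q_i)$ gives the right side.
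\end{proof}

\section{Sparseness and unique sums}\label{sec:sums}

We first check that sparse sets satisfy the hypotheses of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:sparse}
The image in $\bfQ/\bfZ$ of a sparse set $W\neq\{0\}$ has at least two elements, and has a unique $n$-sum for infinitely many $n$.
\end{lemma}

\begin{proof}
The set $W$ is nonempty and injects into $\bfQ/\bfZ$, and condition (2b) of Definition \ref{def:sparse} supplies the unique $n$-sums. If $W=\{w\}$, then $w\neq0$, so adding $n\geq p$ copies of $w$ produces a carry. This contradicts (2a).
\end{proof}

The next lemma is the padding argument.

\begin{lemma}\label{lem:pad}
Let $A$ be a subset of an abelian group, let $u,v\in A$ be distinct, and let $M\geq1$ satisfy $Mu=Mv=0$. Then a unique $n$-sum of $A$ is not a sum of $n-jM$ elements of $A$ for any integer $j$ with $1\leq j\leq n/M$.
\end{lemma}

\begin{proof}
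Given a sum of $n-jM$ elements of $A$, append either $jM$ copies of $u$ or $jM$ copies of $v$. Both results are sums of length $n$ with the same value as the given sum. They are not rearrangements of each other, because $u$ occurs more often in the first.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F\in\calR$ be the standard lift of $f$, so that $A=\rho(\Supp(F))$. Choose distinct $u,v\in A$. Since $\bfQ/\bfZ$ is a torsion group, there is an integer $M\geq1$ with $Mu=Mv=0$.

Assume that $f$ is algebraic over $\Qb$. Then so is $f^M$, and after clearing denominators we have
\[
a_0f^{rM}+a_1f^{(r-1)M}+\dots+a_r=0,\qquad a_j\in\Zb,\quad a_0\neq0.
\]
Choose $n\geq rM$ for which $A$ has a unique $n$-sum $s=d_1+\dots+d_n$, with $d_i\in A$. Multiplying the equation by $f^{n-rM}$ shows that $\sum_{j=0}^ra_jF^{n-jM}\in\calN$. By Lemma \ref{lem:parts}~(1),
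\[
\sum_{j=0}^ra_j\,(F^{n-jM})_s\in\calN.
\]
We compute each term by Lemma \ref{lem:parts}~(2). For $j\geq1$, the sum there is empty by Lemma \ref{lem:pad}. For $j=0$, it runs over the distinct rearrangements of $(d_1,\dots,d_n)$. If $m\geq1$ is their number, we obtain
\[
ma_0\cdot F_{d_1}\cdots F_{d_n}\in\calN.
\]
The constant $ma_0$ is nonzero because $\Zb$ is a domain of characteristic $0$, so it is not in $\calN$. Each $F_{d_i}$ has Teichm\"uller coefficients and is nonzero because $d_i\in A$, so it is not in $\calN$ by the uniqueness of the standard lift of $0$. This contradicts the fact that $\calN$ is a prime ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WY}]
The sets $W$ and $-T\cdot\Supp(f)$ have the same image in $\bfQ/\bfZ$. Apply Lemma \ref{lem:sparse} and Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The series $f=1$ shows that Theorem \ref{thm:main} needs two elements in $A$. The factor $m$ accounts for the difference from characteristic $p$, where $\sum_{k\geq1}t^{-1/p^k}$ is a root of $X^p-X-t^{-1}$. For $d_i=p^{-i}$ one has $m=n!$, which vanishes in $\bfF_p$ once $n\geq p$.
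\end{remark}

\section{Application: $p$-adic Hahn series with finitely many accumulation points}\label{sec:app}

To prove Theorem \ref{thm:app}, we build a unique $n$-sum by taking each summand much closer to an accumulation point than the previous ones. This is a topological version of the widely spaced blocks of digits used in \cite[Section 6.3]{WY2}.

\begin{lemma}\label{lem:compact}
Let $A\subset\bfR/\bfZ$ be infinite. Suppose that its set $\Lambda$ of accumulation points is finite and generates a torsion-free group. Then $A$ has a unique $n$-sum for every $n\geq1$.
\end{lemma}

\begin{proof}
The set $B=A\cup\Lambda$ is compact, the points of $A\setminus\Lambda$ are isolated in $B$, and $\Lambda$ is nonempty. The group generated by $\Lambda$ is free abelian of finite rank. Order it lexicographically with respect to a basis, and let $\lambda$ be the largest element of $\Lambda$.

Fix $n$. By induction on $k=0,\dots,n$, we choose $d_1,\dots,d_k\in A\setminus\Lambda$ with the following property $(H_k)$: whenever
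\[
d_1+\dots+d_k+(n-k)\lambda=e_1+\dots+e_k+\mu_1+\dots+\mu_{n-k}
\]
with $e_i\in B$ and $\mu_j\in\Lambda$, the tuple $(e_i)$ is a rearrangement of $(d_i)$ and every $\mu_j$ equals $\lambda$. Property $(H_0)$ holds by the maximality of $\lambda$, and $(H_n)$ implies the lemma.

Suppose that $(H_k)$ holds, with $k<n$. Take a sequence of distinct points $z_\nu\in A\setminus\Lambda$ tending to $\lambda$, and assume that $(H_{k+1})$ fails for every choice $d_{k+1}=z_\nu$. Each $\nu$ then gives a relation
\begin{equation}\label{eq:bad}
d_1+\dots+d_k+z_\nu+(n-k-1)\lambda=\sum_{i=1}^{k+1}e_{i,\nu}+\sum_{j=1}^{n-k-1}\mu_{j,\nu}
\end{equation}
that violates $(H_{k+1})$. After passing to a subsequence, each $\mu_{j,\nu}=\mu_j$ is independent of $\nu$, and each $e_{i,\nu}$ tends to some $e_i\in B$. If $e_i\notin\Lambda$, then $e_{i,\nu}=e_i$ for large $\nu$. Since the $z_\nu$ are distinct, this cannot happen for all $i$, so after renumbering we have $e_{k+1}\in\Lambda$.

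Now apply $(H_k)$ to the limit of \eqref{eq:bad}, with $\mu_{n-k}=e_{k+1}$. It shows that every $\mu_j$ equals $\lambda$ and that $(e_1,\dots,e_k)$ is a rearrangement of $(d_1,\dots,d_k)$. These $k$ points are isolated, so $e_{i,\nu}=e_i$ for $i\leq k$ and large $\nu$. Then \eqref{eq:bad} gives $e_{k+1,\nu}=z_\nu$. Thus \eqref{eq:bad} does not violate $(H_{k+1})$ for large $\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
(1) Let $A_0$ be the image of $\Supp(f)$ in $\bfR/\bfZ$, and assume that it is infinite. Its accumulation points generate a finitely generated group $\Gamma$. Let $T$ be the order of the torsion subgroup of $\Gamma$, so that $T\Gamma$ is torsion-free. Multiplication by $-T$ on the compact group $\bfR/\bfZ$ is continuous and has finite fibers. Hence $A=-T\cdot A_0$ is infinite, and each of its accumulation points is the image of an accumulation point of $A_0$. In particular, the accumulation points of $A$ form a finite subset of $T\Gamma$. By Lemma \ref{lem:compact} and Theorem \ref{thm:main}, $f$ is transcendental over $\Qb$, a contradiction.

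(2) Since $\Supp(f)$ is bounded, every accumulation point of $A_0$ is the image of an accumulation point of $\Supp(f)$. So $A_0$ is finite by (1), and a bounded set with finite image in $\bfR/\bfZ$ is finite.
\end{proof}

\begin{example}
Theorem \ref{thm:main} is strictly stronger than Theorem \ref{thm:WY}. Consider $f=\sum_{k\geq1}p^{k+1/p^k}$. For any $T\geq1$ and all large $k$, the fractional part of $-T(k+p^{-k})$ is $1-Tp^{-k}$, whose digit sum tends to infinity with $k$. Thus no choice of $T$ gives a sparse set. On the other hand, for $T=1$ the set $A=\{-p^{-k}+\bfZ\mid k\geq1\}$ accumulates only at $0$. By Lemma \ref{lem:compact}, Theorem \ref{thm:main} applies to $f$.
\end{example}

\end{document}
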